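\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathsf m}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Shrinking targets without exponential mixing]{Shrinking targets on geometrically finite hyperbolic manifolds without exponential mixing}
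\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer and Oh proved a logarithm law for the time at which the geodesic flow on a geometrically finite hyperbolic manifold, or its time-one map, first enters a shrinking target. Their proof rests on exponential mixing. We give a short proof that starts from the classical properties of the Patterson--Sullivan measure and treats all such manifolds at once. It uses no coding, representation theory or Dolgopyat estimate. We also recover their shrinking rate thresholds and quantitative estimates.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cM=\Gamma\backslash\bH^n$, $n\ge2$, be a hyperbolic manifold, and let $\cG^t$ be the geodesic flow on $X=\T^1(\cM)$. When $\cM$ has finite volume and has cusps, Sullivan's logarithm law \cite{Su82} says that the deepest excursion of a typical geodesic up to time $t$ is of order $\log t$. Kelmer and Oh \cite{KO} extended this to a law for general shrinking targets on geometrically finite manifolds. The purpose of this paper is to give an elementary proof of their theorem.

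As in \cite{KO}, the group $\Gamma<\operatorname{Isom}^+(\bH^n)$ is discrete, torsion-free, Zariski dense and geometrically finite. We write $\Lambda$ for its limit set, $\delta$ for its critical exponent, and $\m$ for the Bowen--Margulis--Sullivan probability measure on $X$.

A \emph{family of shrinking targets} is a decreasing family $\{B_t\}_{t>1}$ of measurable subsets of $X$ with $0<\m(B_t)\to0$. Let $\|\Psi\|_{\Lip}$ be the sum of $\sup|\Psi|$ and the Lipschitz constant of $\Psi$. Such a family is \emph{inner regular}, respectively \emph{outer regular}, if there are $\alpha>0$ and functions $\Psi_t^-$, respectively $\Psi_t^+$, with
\[
0\le\Psi_t^-\le 1_{B_t}\le\Psi_t^+\ll1,\qquad \m(\Psi_t^\pm)\asymp\m(B_t),\qquad \|\Psi_t^\pm\|_{\Lip}\ll\m(B_t)^{-\alpha}.
\]
It is \emph{regular} if it is both. The definition in \cite{KO} uses a Sobolev norm which dominates $\|\cdot\|_{\Lip}$, so every family allowed there is allowed here.

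\subsection{Logarithm laws}
For $B\subset X$, put $\tilde B=\bigcup_{|s|<1/2}\cG^s(B)$ and
\[
\tau_B(x)=\inf\{s>0:\cG^s(x)\in B\},\qquad \tau^d_B(x)=\min\{k\ge1:\cG^k(x)\in B\}.
\]
The main theorem is the following \cite[Theorem 1.1]{KO}.

\begin{thm}\label{t:log}
Let $\{B_t\}$ be a family of shrinking targets.
\begin{enumerate}
\item If $\{B_t\}$ is inner regular, then $\displaystyle\lim_{t\to\infty}\frac{\log\tau^d_{B_t}(x)}{-\log\m(B_t)}=1$ for $\m$-a.e.\ $x$.
\item If $\{\tilde B_t\}$ is inner regular, then $\displaystyle\lim_{t\to\infty}\frac{\log\tau_{B_t}(x)}{-\log\m(\tilde B_t)}=1$ for $\m$-a.e.\ $x$.
\end{enumerate}
\end{thm}

\subsection{Shrinking rate threshold and quantitative estimates}
One further lemma gives the two companion results \cite[Theorems 1.2 and 1.3]{KO}, with the same logarithmic factors. Write $\omega(B)=|\log\m(B)|/\m(B)$.

\begin{thm}\label{t:thr}
Let $\{\tilde B_t\}$ be inner regular.
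\begin{enumerate}
\item If $\liminf_{t\to\infty}\omega(\tilde B_t)/t=0$, then $\liminf_{t\to\infty}\tau_{B_t}(x)/t\le1$ for $\m$-a.e.\ $x$.
\item If $\sum_j\omega(\tilde B_{t_j})/t_{j-1}<\infty$ for some $t_j\uparrow\infty$, then $\limsup_{t\to\infty}\tau_{B_t}(x)/t\le1$ for $\m$-a.e.\ $x$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:qua}
Let $\{B_t\}$ be regular, with $\m(B_{2t})\asymp\m(B_t)$. Consider the estimate
\begin{equation}\label{e:qua}
\Leb\{0<s<t:\cG^s(x)\in B_t\}\asymp t\,\m(B_t).
\end{equation}
\begin{enumerate}
\item If $\liminf_{t\to\infty}\omega(B_t)/t=0$, there is a sequence $t_j\to\infty$ such that, for $\m$-a.e.\ $x$, \eqref{e:qua} holds at $t=t_j$ for all large $j$.
\item If $\sum_j\omega(B_{2^j})/2^j<\infty$, then for $\m$-a.e.\ $x$, \eqref{e:qua} holds for all large $t$.
\end{enumerate}
\end{thm}

\begin{rem}
In the introduction of \cite{KO}, Theorem \ref{t:thr}(2) is printed with $t_j$ in place of $t_{j-1}$. That condition is equivalent to the hypothesis of (1) and does not suffice: let $\m(\tilde B_t)$ stay constant on long intervals and then drop to $t^{-2}$, and apply Theorem \ref{t:log}. Our statement contains the one proved in \cite[\S4]{KO}, where $t_j=2^j$.
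\end{rem}

\subsection{Strategy of proof}
In \cite{KO} these theorems are deduced from a mean ergodic theorem with a rate, following \cite{GK,Ke}. That deduction is short, and we keep it. The difficulty lies in its input, the exponential mixing of $\m$. This was proved with representation theory for $\delta>\frac{n-1}2$ \cite{MO,EO,KO}, with Dolgopyat's method \cite{Do} for convex cocompact groups \cite{St}, and with a countable coding and Dolgopyat's method in the presence of cusps \cite{LP}. Khalil \cite{Kh} gave another proof, through anisotropic Banach spaces and additive combinatorics.

Galatolo \cite{Ga} showed that logarithm laws need only superpolynomial decay for Lipschitz functions; see also \cite{GN}. Our point is that such decay has a direct proof. Write $a_tf=f\circ\cG^t$, and let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(X,\m)$.

\begin{thm}\label{t:mix}
For all bounded Lipschitz functions $\Psi,\Phi$ on $X$ and all $t\ge0$,
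\[
|\la a_t\Psi,\Phi\ra-\m(\Psi)\m(\Phi)|\ll e^{-t^{1/10}}\|\Psi\|_{\Lip}\|\Phi\|_{\Lip}.
\]
\end{thm}

Let $P$ be a Markov operator that averages along bounded pieces of unstable horospheres. The function $a_{-t}\Phi$ is nearly constant on these pieces, so $P$ can be inserted into a matrix coefficient at negligible cost. On the other hand, if $f$ has mean zero, then $a_tf$ is nearly constant on stable horospheres, and a Poincar\'e inequality prevents it from being nearly constant on unstable ones too. Hence each insertion of $P$ decreases the $L^2$ norm, and enough insertions prove the theorem. The cusps enter through two classical estimates only, \eqref{e:nc} and \eqref{e:ret}.

This is a quantitative form of the Hopf argument, in which cross-ratios play the same role as in Babillot's proof of mixing \cite{Ba}. Stretched exponential decay from non-integrability of the horospherical foliations goes back to Chernov \cite{Ch}, who used Markov approximations. Averages along strong leaves are a tool in \cite{Li}. Our Lemma \ref{l:gap} is a weak, single-scale form of the fractal uncertainty principle of \cite{DJ,BLT}. None of these results is used below. Theorem \ref{t:mix} is of course weaker than exponential mixing, and we do not treat the frame flow.

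Section \ref{s:pre} collects the classical facts that we need. Theorem \ref{t:mix} is proved in section \ref{s:mix}, and Theorems \ref{t:log}--\ref{t:qua} in section \ref{s:shr}.

\section{Preliminaries and notation}\label{s:pre}

\subsection{Notations and conventions}
We use the ball model with center $o$ and boundary $\bS\subset\R^n$, and write $B(\xi,r)$ for Euclidean balls in $\bS$. Fix an invariant Riemannian metric $d$ on $\T^1(\bH^n)$, and let $p:\T^1(\bH^n)\to X$ be the projection. Functions on $X$ are real-valued and are identified with their lifts. Implied constants depend on $\Gamma$ and on the choices made in this section. In section \ref{s:shr} they may also depend on the regularity constants of the targets.

The Hopf coordinates $v=(\xi,\eta,s)$ of a vector are its forward endpoint, its backward endpoint, and the value at its base point of the Busemann function at $\eta$, normalized to vanish at $o$. In these coordinates $\cG^t(\xi,\eta,s)=(\xi,\eta,s+t)$. Set
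\[
\phi(\xi,\eta)=\log(1-\xi\cdot\eta).
\]
The Busemann functions at $\xi$ and $\eta$ add up to $\phi(\xi,\eta)-\log 2$ along the geodesic joining them. So unstable horospheres are the level sets of $(\eta,s)$, and stable horospheres are the level sets of $(\xi,s-\phi(\xi,\eta))$. For $v,v'$ in a fixed compact set and $t\ge0$,
\begin{equation}\label{e:hyp}
d(\cG^{t}v,\cG^{t}v')\ll e^{-t},\qquad\text{respectively}\qquad d(\cG^{-t}v,\cG^{-t}v')\ll e^{-t},
\end{equation}
if $v,v'$ lie on one stable, respectively unstable, horosphere.

For a bounded Borel function $f$ on $X$, let
\[
\|f\|_*=\sup|f|+\sup\frac{|f(v)-f(v')|}{d(v,v')},
\]
the last supremum being over $v\ne v'$ with the same forward endpoint. The forward flow expands the distance between nearby such vectors by at most a bounded factor, so
\begin{equation}\label{e:star}
\|a_tf\|_*\ll\|f\|_*\le\|f\|_{\Lip}\qquad(t\ge0).
\end{equation}

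\subsection{Invariant measures}
Let $\nu$ be the Patterson--Sullivan measure seen from $o$; its support is $\Lambda$. We use the following standard facts.

\smallskip
(a) The measure $|\xi-\eta|^{-2\delta}d\nu(\xi)\,d\nu(\eta)\,ds$ descends to a finite ergodic measure on $X$ \cite{Su84}. We scale $\nu$ so that this measure is $\m$.

(b) There is a $\Gamma$-invariant family of disjoint open horoballs, based at the parabolic fixed points and forming finitely many orbits, whose complement in the convex hull of $\Lambda$ is compact modulo $\Gamma$. The stabilizer of a parabolic fixed point $\zeta$ acts cocompactly on $\Lambda-\{\zeta\}$, and its rank $\kappa$ satisfies $0<\kappa<2\delta$ \cite{Bo,DOP}.

(c) Put $\rho(z)=(\kappa-\delta)\,d(z,\partial H)$ if $z\in\bH^n$ lies in one of these horoballs $H$, of rank $\kappa$, and $\rho(z)=0$ otherwise. Let $\xi_t$ be the point at distance $t$ from $o$ toward $\xi$. The shadow lemma \cite[Theorem 2]{SV} states that
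\[
\nu(B(\xi,e^{-t}))\asymp e^{-\delta t+\rho(\xi_t)}\qquad(\xi\in\Lambda,\ t\ge0).
\]

Since $|\kappa-\delta|<\delta$, the Lipschitz constant of $\rho$ is less than $\delta$. Hence (c) gives $\epsilon_0>0$ with
\begin{equation}\label{e:nc}
\nu(B(\xi,\epsilon_0r))\le\tfrac12\,\nu(B(\xi,r))\qquad(\xi\in\Lambda,\ 0<r\le1).
\end{equation}
In particular $\nu$ has no atoms. Zariski density is used in the following form.

\begin{lem}\label{l:zar}
If an open set $V\subset\bS$ meets $\Lambda$, then no non-zero affine function on $\R^n$ vanishes identically on $\Lambda\cap V$.
\end{lem}
\begin{proof}
Identify $\xi\in\bS$ with the line through $(\xi,1)\in\R^{n,1}$, where $\Gamma$ acts linearly. Suppose that $\Lambda\cap V$ spans a proper subspace. Take a loxodromic $\gamma\in\Gamma$ with attracting point in $V$ and repelling point $\gamma^-$. A power of $\gamma$ moves any given finite subset of $\Lambda-\{\gamma^-\}$ into $V$. So $\Lambda-\{\gamma^-\}$ spans a proper subspace, and so does its closure $\Lambda$. This subspace is $\Gamma$-invariant, contrary to Zariski density.
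\end{proof}

\subsection{Flow boxes and cusps}
A \emph{box} is a set $Q=U\times V\times(-R,R)$, where $U,V\subset\bS$ are open balls centered on $\Lambda$ with disjoint closures. When working in a box, $d\xi$ and $d\eta$ denote the restrictions of $\nu$ to $U$ and $V$, normalized to be probability measures, and $dv=d\xi\,d\eta\,ds$. The map $p$ has bounded multiplicity on $Q$, so
\begin{equation}\label{e:box}
\int_{p(Q)}f\,d\m\ll\int_Qf\,dv\ll\m(f)\qquad(f\ge0).
\end{equation}

Let $X_0$ be the compact set of vectors in $\operatorname{supp}\m$ based outside the horoballs. Fix finitely many boxes $Q_i=U_i\times V_i\times(-R,R)$ such that $Y=\bigcup_ip(Q_i)$ contains $\cG^sX_0$ for $|s|\le1$. Increasing $R\ge1$, we may assume that $|\phi|\le R$ on each $U_i\times V_i$ and, by ergodicity, that
\begin{equation}\label{e:overlap}
\m(p(Q_i)\cap p(Q_1))>0\ \text{ for all $i$},\qquad \m(Y\cap\cG^1Y)>0.
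\end{equation}

\begin{lem}
There is $c\in(0,1)$ such that for all $h\in\N$,
\begin{equation}\label{e:ret}
\m\{x:\cG^jx\notin Y\text{ for }j=0,\dots,h\}\ll e^{-ch}.
\end{equation}
\end{lem}
\begin{proof}
This is the usual computation behind the finiteness of $\m$ \cite{Su84,DOP}. For almost every such $x$, the orbit stays in a single horoball during $[0,h]$. Pass to the upper half space model, with the horoball equal to $\{y>1\}$ and of rank $\kappa$. There $\m$ lifts to $|\xi-\eta|^{-2\delta}d\nu_\infty(\xi)\,d\nu_\infty(\eta)\,ds$, where $\nu_\infty$ is a Radon measure on $\R^{n-1}$ invariant under $\operatorname{Stab}_\Gamma(\infty)$. By (b) we may take $\eta$ in a fixed compact set, and $\nu_\infty\{\xi:|\xi-\eta|\le r\}\ll r^\kappa$ for $r\ge1$. A geodesic that enters the horoball spends time at most $2\log|\xi-\eta|$ in it. Summing over dyadic ranges of $|\xi-\eta|$ bounds the contribution of this cusp by a multiple of $\sum_{2^k\ge e^{h/2}}k\,2^{k(\kappa-2\delta)}$, which is exponentially small in $h$.
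\end{proof}

\section{Decay of matrix coefficients}\label{s:mix}

\subsection{Averaging along unstable horospheres}
Fix a smooth, compactly supported function $w\ge0$ on $\T^1(\bH^n)$ which equals a positive constant on every $Q_i$. Extend it by zero to $\bS\times\bS\times\R$. For $v=(\xi,\eta,s)$ and $\xi'\in\bS$, write $v'=(\xi',\eta,s)$. Define
\begin{equation}\label{e:P}
Pf(x)=f(x)-\sum_{v\in p^{-1}(x)}|\xi-\eta|^{2\delta}\,w(v)\int\big(f(v)-f(v')\big)\,w(v')\,d\nu(\xi').
\end{equation}
The number of non-zero terms is bounded uniformly in $x$. After multiplying $w$ by a small constant, we may therefore assume that
\[
q(x):=\sum_{v\in p^{-1}(x)}|\xi-\eta|^{2\delta}\,w(v)\int w(v')\,d\nu(\xi')\le\tfrac12.
\]
Set $\cE(f)=\la f-Pf,f\ra$.

\begin{lem}\label{l:P}
The operator $P$ is symmetric with respect to $\m$, and:
\begin{enumerate}
\item $\sup|Pf|\le\sup|f|$, $\ \m(Pf)=\m(f)$, and $\|Pf\|^2\le\|f\|^2-\cE(f)$;
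\item $\|Pf\|_*\ll\|f\|_*$;
\item $\sup|Pa_{-t}\Phi-a_{-t}\Phi|\ll e^{-t}\|\Phi\|_{\Lip}$ for $t\ge0$;
\item $\displaystyle\int_0^1\!\!\int_{U_i\times U_i\times V_i}|f(\xi,\eta,s)-f(\xi',\eta,s)|^2\,d\xi\,d\xi'\,d\eta\,ds\ll\cE(f)$ for each $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Unfolding the sum in \eqref{e:P} and symmetrizing in $\xi,\xi'$ gives
\[
\la f-Pf,g\ra=\frac12\int\big(f(v)-f(v')\big)\big(g(v)-g(v')\big)\,w(v)w(v')\,d\nu(\xi)\,d\nu(\xi')\,d\nu(\eta)\,ds.
\]
This proves the symmetry, the identity $\m(Pf)=\m(f)$, and (4). It also gives $0\le\cE(f)\le2\m(qf^2)\le\|f\|^2$. Thus $0\le P\le1$ on $L^2$, so $\|Pf\|^2\le\la Pf,f\ra=\|f\|^2-\cE(f)$. As $q\le1$, the number $Pf(x)$ is an average of values of $f$, which completes (1).

For fixed $\xi$, the function $fw$ is Lipschitz in $(\eta,s)$ with constant $O(\|f\|_*)$, uniformly in $\xi$. Hence the same holds for the summand in \eqref{e:P}, viewed as a compactly supported function of $v$. The action of $\Gamma$ preserves both $d$ and the property of sharing a forward endpoint, so (2) follows. Finally, $v$ and $v'$ lie on one unstable horosphere, so (3) follows from \eqref{e:hyp}.
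\end{proof}

\subsection{A Poincar\'e inequality in a flow box}
In this subsection $U\times V$ is one of the $U_i\times V_i$. For $b\in\R$, define $\cK_b:L^2(U)\to L^2(V)$, on complex-valued functions, by
\[
\cK_b\psi(\eta)=\int_Ue^{ib\phi(\xi,\eta)}\psi(\xi)\,d\xi .
\]

\begin{lem}\label{l:gap}
We have $1-\|\cK_b\|^2\gg\min(b^2,1)$.
\end{lem}
\begin{proof}
Consider the unit vectors $u_\xi(\eta,\eta')=e^{ib(\phi(\xi,\eta)-\phi(\xi,\eta'))}$ in $L^2(V\times V)$. Their mean $\bar u=\int_Uu_\xi\,d\xi$ is the kernel of $\cK_b\cK_b^*$. The Hilbert--Schmidt norm bounds the operator norm, so
\[
\|\cK_b\|^4\le\|\bar u\|^2=1-\int_U\|u_\xi-\bar u\|^2d\xi .
\]
It suffices to show that the last integral is $\gg\min(b^2,1)$.

For $\xi,\xi'\in U$, put $\Delta(\eta,\eta')=\phi(\xi,\eta)-\phi(\xi',\eta)-\phi(\xi,\eta')+\phi(\xi',\eta')$. Then $|\Delta|\le C_0|\xi-\xi'|$ on $V\times V$ for a constant $C_0\geq 1$. For a lower bound, let $\log\beta$ be the mean of $\phi(\xi,\cdot)-\phi(\xi',\cdot)$ over $V$. Both $\beta$ and $1-\xi\cdot\eta$ lie between positive constants, so
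\begin{align*}
\iint\Delta^2\,d\eta\,d\eta'&=2\int_V\Big|\log\frac{1-\xi\cdot\eta}{\beta(1-\xi'\cdot\eta)}\Big|^2d\eta
\gg\int_V\big|(1-\beta)-(\xi-\beta\xi')\cdot\eta\big|^2d\eta\\
&\gg\big(|1-\beta|+|\xi-\beta\xi'|\big)^2\ge|\xi-\xi'|^2.
\end{align*}
Here we used that, by Lemma \ref{l:zar}, the $L^2(V)$ norm is a norm on the finite-dimensional space of affine functions. Consequently
\begin{equation}\label{e:sep}
\|u_\xi-u_{\xi'}\|^2=\iint|e^{ib\Delta}-1|^2\,d\eta\,d\eta'\gg b^2|\xi-\xi'|^2\qquad\text{if }C_0|b||\xi-\xi'|\le1.
\end{equation}

Let $U'$ be the ball concentric with $U$ of half the radius. Fix $r_0>0$ smaller than $1/C_0$ and the radius of $U'$, and put $r=r_0/\max(|b|,1)$. By \eqref{e:sep} and \eqref{e:nc}, for every $\xi\in U'\cap\Lambda$,
\[
\frac1{\nu(B(\xi,r))}\int_{B(\xi,r)}\|u_\xi-u_{\xi'}\|^2d\nu(\xi')\gg b^2r^2\asymp\min(b^2,1).
\]
Integrate over $\xi\in U'$, and use $\|u_\xi-u_{\xi'}\|^2\le2\|u_\xi-\bar u\|^2+2\|u_{\xi'}-\bar u\|^2$. The second term appears with the weight $\int_{B(\xi',r)\cap U'}d\nu(\xi)/\nu(B(\xi,r))$. This weight is bounded, because $B(\xi',r)$ splits into $O(1)$ sets of diameter less than $r$ and each contributes at most $1$. Thus $\int_U\|u_\xi-\bar u\|^2d\xi\gg\min(b^2,1)$.
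\end{proof}

For $F\in L^2(U\times V\times\R,dv)$, set
\begin{align*}
D(F)&=\int|F(\xi,\eta,s)-F(\xi',\eta,s)|^2\,d\xi\,d\xi'\,d\eta\,ds,\\
W(F)&=\iint_{|s_1-s_2|\le2R}|F(v_1)-F(v_2)|^2\,dv_1\,dv_2 ,
\end{align*}
where $s_j$ is the last coordinate of $v_j$. Both are squares of seminorms, and both are $O(\int|F|^2dv)$.

\begin{lem}\label{l:poin}
If $F(\xi,\eta,s)=\psi(\xi,s-\phi(\xi,\eta))$ with $\psi\in L^2(U\times\R)$, then $W(F)\ll D(F)$.
\end{lem}
\begin{proof}
Let $\psi_b(\xi)=(2\pi)^{-1/2}\int\psi(\xi,s)e^{ibs}ds$. By Plancherel's theorem, $D(F)=\int D_b\,db$, where
\[
D_b=\int\big|e^{ib\phi(\xi,\eta)}\psi_b(\xi)-e^{ib\phi(\xi',\eta)}\psi_b(\xi')\big|^2d\xi\,d\xi'\,d\eta=2\|\psi_b\|^2-2\|\cK_b\psi_b\|^2 .
\]
Lemma \ref{l:gap} gives $\min(b^2,1)\|\psi_b\|^2\ll D_b$. Since $|\phi|\le R$, Plancherel's theorem also gives
\[
W(F)\le\int_{-4R}^{4R}\int_\R\int_{U\times U}\big|\psi_b(\xi)-e^{-ib\sigma}\psi_b(\xi')\big|^2\,d\xi\,d\xi'\,db\,d\sigma .
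\]
The factors $e^{ib\phi}$ and $e^{-ib\sigma}$ are all $1+O(\min(|b|,1))$. So the innermost integral is $\ll D_b+\min(b^2,1)\|\psi_b\|^2\ll D_b$.
\end{proof}

\subsection{General test functions}
We now combine the boxes. For $Z\subset X$, write $\Var(f;Z)=\min_{y\in\R}\int_Z|f-y|^2d\m$.

\begin{prop}\label{p:key}
There is $C\ge1$ with the following property. Let $h$ be a sufficiently large integer and $L=h^5$. If $\m(f)=0$, $|f|\le1$ and $\|f\|_*\le e^{L/2}$, then for some integer $t\in[L,2L]$,
\[
\|f\|^2\le C\big(h^3\cE(a_tf)+e^{-ch}\big).
\]
\end{prop}
\begin{proof}
We first show that each $Q=U\times V\times(-R,R)$ among the $Q_i$ satisfies
\begin{equation}\label{e:local}
\sum_{t=L}^{2L}\Var(a_tf;p(Q))\ll\sum_{t=L}^{2L}\cE(a_tf)+\|f\|^2+e^{-L}.
\end{equation}
Let $J=[L-2R,2L+2R]$ and fix $\eta_0\in V$. On $U\times V\times\R$, with $\sigma=s-\phi(\xi,\eta)$, put
\[
F(\xi,\eta,s)=1_J(\sigma)f(\xi,\eta,s),\qquad F_0(\xi,\eta,s)=1_J(\sigma)f(\xi,\eta_0,\sigma+\phi(\xi,\eta_0)).
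\]
The two arguments of $f$ are the images under $\cG^\sigma$ of two points of a fixed compact set lying on one stable horosphere. By \eqref{e:hyp}, $\int|F-F_0|^2dv\ll e^{-2L}\|f\|_*^2\le e^{-L}$. Lemma \ref{l:poin} applies to $F_0$, and therefore
\[
W(F)\ll D(F)+e^{-L}.
\]
Now $F=f$ for $s\in[L-R,2L+R]$, so by \eqref{e:box} the left side of \eqref{e:local} is $\ll W(F)$. By Lemma \ref{l:P}(4), the range $s\in[L,2L]$ contributes $O(\sum_{t=L}^{2L}\cE(a_tf))$ to $D(F)$. Outside this range, $F$ vanishes except for $s$ in two intervals of length $3R$. These contribute $O(\|f\|^2)$, by \eqref{e:box} and the invariance of $\m$. This proves \eqref{e:local}.

Next, if $y$ and $y'$ are the means of a function $g$ on $Z$ and $Z'$, then
\[
\m(Z\cap Z')\,|y-y'|^2\le2\Var(g;Z)+2\Var(g;Z').
\]
With \eqref{e:overlap} this gives $\Var(g;Y)\ll\sum_i\Var(g;p(Q_i))$, so \eqref{e:local} holds with $Y$ in place of $p(Q)$. It also shows that the means $y_j$ of $g$ on $\cG^jY$ satisfy
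\[
|y_j-y_0|^2\le h\sum_{k=1}^h|y_k-y_{k-1}|^2\ll h\sum_{k=0}^h\Var(a_kg;Y)\qquad(0\le j\le h).
\]
By \eqref{e:ret}, the sets $\cG^jY$, $0\le j\le h$, cover $X$ up to measure $O(e^{-ch})$. Hence, if $\m(g)=0$ and $|g|\le1$,
\[
\|g\|^2\le\|g-y_0\|^2\ll h^2\sum_{k=0}^h\Var(a_kg;Y)+e^{-ch}.
\]
Average this over $g=a_tf$, $t=L,\dots,2L-h$, and apply \eqref{e:local} for $Y$. We obtain
\[
\|f\|^2\ll\frac{h^3}L\Big(\sum_{t=L}^{2L}\cE(a_tf)+\|f\|^2+e^{-L}\Big)+e^{-ch}.
\]
Since $h^3/L=h^{-2}$, the term $\|f\|^2$ on the right is absorbed when $h$ is large. It remains to choose $t$ maximizing $\cE(a_tf)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
We may assume that $\|\Psi\|_{\Lip},\|\Phi\|_{\Lip}\le\frac12$ and that $t$ is large. Put $h=\lfloor(t/3)^{1/9}\rfloor$ and $L=h^5$. Define
\[
f_0=\Psi-\m(\Psi),\qquad f_{k+1}=Pa_{t_k}f_k\quad(0\le k<h^4),
\]
where $t_k\in[L,2L]$ is given by Proposition \ref{p:key} for $f_k$. The proposition applies at each step. Indeed, Lemma \ref{l:P} and \eqref{e:star} give $\m(f_k)=0$, $|f_k|\le1$ and $\|f_k\|_*\le e^{O(k)}\le e^{L/2}$.

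Since $\|f_{k+1}\|^2\le\|f_k\|^2-\cE(a_{t_k}f_k)$, we have
\[
\|f_{k+1}\|^2-Ce^{-ch}\le\Big(1-\frac1{Ch^3}\Big)\big(\|f_k\|^2-Ce^{-ch}\big).
\]
Therefore $\|f_{h^4}\|^2\le e^{-h/C}+Ce^{-ch}$.

Let $r_k=t-(t_0+\dots+t_{k-1})$, so that $r_k\ge t-2h^9\ge h^9$. By the symmetry of $P$ and Lemma \ref{l:P}(3),
\[
\la f_{k+1},a_{-r_{k+1}}\Phi\ra=\la a_{t_k}f_k,Pa_{-r_{k+1}}\Phi\ra=\la f_k,a_{-r_k}\Phi\ra+O(e^{-h^9}).
\]
Summing over $k$ gives $|\la a_tf_0,\Phi\ra|\le\|f_{h^4}\|+O(h^4e^{-h^9})$. As $h\asymp t^{1/9}$, this is $O(e^{-t^{1/10}})$.
\end{proof}

\section{Shrinking target problems}\label{s:shr}

In this section $\Psi$ denotes a function on $X$ satisfying, for a fixed $\alpha>0$,
\begin{equation}\label{e:Psi}
0\le\Psi\le1,\qquad0<\mu:=\m(\Psi)\le\tfrac12,\qquad\|\Psi\|_{\Lip}\le\mu^{-\alpha}.
\end{equation}
After rescaling by a constant and increasing $\alpha$, the functions $\Psi_t^\pm$ in the definition of regularity satisfy \eqref{e:Psi} for large $t$.

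\subsection{Effective mean ergodic theorem}
Let $\gamma(u)=\la a_u\Psi,\Psi\ra-\mu^2$. Then $|\gamma(u)|\le\mu$ for all $u$. If $N\ge(4\alpha+2)|\log\mu|$, Theorem \ref{t:mix} gives
\begin{equation}\label{e:tail}
|\gamma(u)|\ll\mu^{-2\alpha}e^{-u^{1/10}}\le\mu\,e^{-u^{1/10}/2}\qquad(u\ge N^{10}).
\end{equation}
Hence, for every integer $T\ge1$,
\begin{equation}\label{e:met}
\Big\|\frac1T\sum_{k=1}^Ta_k\Psi-\mu\Big\|^2\le\frac2T\sum_{k\ge0}|\gamma(k)|\ll\frac{\mu|\log\mu|^{10}}T .
\end{equation}

\subsection{Logarithm law for the first hitting time}
\begin{proof}[Proof of Theorem \ref{t:log}]
(1) Let $I_j=\{t:2^{-j-1}<\m(B_t)\le2^{-j}\}$. For $j$ large, $t\in I_j$ and $T\in\N$,
\[
\m\{\tau^d_{B_t}>T\}\ll\frac{j^{10}2^j}T,\qquad\m\{\tau^d_{B_t}\le T\}\le T2^{-j}.
\]
The first bound is \eqref{e:met} for $\Psi_t^-$, because the ergodic sum vanishes where $\tau^d_{B_t}>T$. The second follows from the invariance of $\m$. Both families of events are monotone in $t$, so their unions over $t\in I_j$ obey the same bounds. Take $T=j^{12}2^j$ in the first bound and $T=\lfloor j^{-2}2^j\rfloor$ in the second. By the Borel--Cantelli lemma, for a.e.\ $x$ and all large $j$,
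\[
j^{-2}2^j\le\tau^d_{B_t}(x)\le j^{12}2^j\qquad\text{for all }t\in I_j .
\]
This proves (1).

(2) The upper bound follows from (1), since $\tau_{B_t}\le\tau^d_{\tilde B_t}+\frac12$. For the lower bound, note that
\[
\{\tau_{B_t}<T\}\subset\bigcup_{k=0}^{2T}\cG^{-k/2}\tilde B_t .
\]
The sets on the right are monotone in $t$ and have measure at most $3T\m(\tilde B_t)$. The argument above therefore applies, with $I_j$ defined by $\m(\tilde B_t)$.
\end{proof}

\subsection{Thresholds and quantitative estimates}
For continuous time, the exponent $10$ in \eqref{e:met} can be lowered to $1$. This requires only an upper bound for correlations, in the spirit of Sullivan's quasi-independence \cite{Su82}.

\begin{lem}\label{l:qi}
For $t\ge3$ and $\epsilon=e^{-t/3}\|\Psi\|_{\Lip}$, we have
\[
\int_t^{t+1}\la a_u\Psi,\Psi\ra\,du\ll t(\mu+\epsilon)^2+e^{-ct/3}.
\]
\end{lem}
\begin{proof}
By \eqref{e:ret}, every $x$ outside a set of measure $O(e^{-ct/3})$ has $\cG^jx\in Y$ for some integer $j\in[t/3,2t/3]$. By invariance and \eqref{e:box}, it suffices to show, for each such $j$ and each $Q=U\times V\times(-R,R)$ among the $Q_i$, that
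\begin{equation}\label{e:qi}
\int_Q\Psi(\xi,\eta,s-j)\int_t^{t+1}\Psi(\xi,\eta,s+u-j)\,du\,dv\ll(\mu+\epsilon)^2 .
\end{equation}
Using \eqref{e:hyp}, average the first factor along unstable horospheres and the second along stable ones. This bounds them respectively by
\[
\int_U\Psi(\xi',\eta,s-j)\,d\xi'+O(\epsilon)\quad\text{and}\quad\int_V\int_{-4R}^{4R}\Psi(\xi,\eta',t-j+\sigma)\,d\sigma\,d\eta'+O(\epsilon).
\]
The first bound depends only on $(\eta,s)$ and the second only on $\xi$. Each has integral $O(\mu+\epsilon)$ by \eqref{e:box}, and \eqref{e:qi} follows.
\end{proof}

Let $N$ be a sufficiently large constant multiple of $|\log\mu|$. For $t\ge N$, the bound in Lemma \ref{l:qi} is $O(t\mu^2)$. Use this on $[N,N^{10}]$, the bound $|\gamma|\le\mu$ on $[0,N]$, and \eqref{e:tail} beyond $N^{10}$. For all $T>0$ we get
\begin{equation}\label{e:met2}
\Big\|\frac1T\int_0^Ta_u\Psi\,du-\mu\Big\|^2\le\frac2T\int_0^\infty\max(\gamma(u),0)\,du\ll\frac{N\mu+N^{20}\mu^2}T\ll\frac{\mu|\log\mu|}T .
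\end{equation}

\begin{proof}[Proof of Theorems \ref{t:thr} and \ref{t:qua}]
Let $\{B_t\}$ be inner regular, and suppose that $t_j\to\infty$ and $\sum_j\omega(B_{t_j})/T_j<\infty$. Apply \eqref{e:met2} to $\Psi^-_{t_j}$, followed by Chebyshev's inequality and the Borel--Cantelli lemma. For a.e.\ $x$ and all large $j$, this gives
\begin{equation}\label{e:bc}
\Leb\{0<s<T_j:\cG^sx\in B_{t_j}\}\gg T_j\,\m(B_{t_j}).
\end{equation}
For an outer regular family, $\Psi_{t_j}^+$ gives the reverse inequality in the same way.

For Theorem \ref{t:qua}(1), take $T_j=t_j$, along a sequence for which the series converges. For (2), let $2^j\le t<2^{j+1}$. The lower bound follows from the choice $(T_j,t_j)=(2^j,2^{j+1})$, and the upper bound from $(T_j,t_j)=(2^{j+1},2^j)$.

For Theorem \ref{t:thr}, apply \eqref{e:bc} to $\{\tilde B_t\}$ at the point $\cG^1x$. It gives $\tau_{B_{t_j}}(x)\le T_j+2$ for a.e.\ $x$ and all large $j$. Part (1) follows with $T_j=t_j$, again along a sequence for which the series converges. For (2), take $T_j=t_{j-1}$. Then $\tau_{B_t}(x)\le\tau_{B_{t_j}}(x)\le t+2$ for $t_{j-1}\le t\le t_j$.
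\end{proof}

\end{document}
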